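\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,latexsym,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\def\dang{{\rm dang}}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\begin{document}

\begin{frontmatter}

\title{Sharp thresholds for cycles in Walker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Walker-Breaker game is a Maker-Breaker game in which the edges of the building player must follow a walk. We solve the $(1:b)$ cycle game on every graph $G$: Walker can create a cycle if and only if the arboricity $a(G)$ is at least $b+2$, exactly as an unrestricted Maker can. In this case she even gets a cycle of length at least $a(G)-b+1$. For $G=K_n$ this answers a question of Clemens and Tran. We further find the order of Walker's longest cycle on $K_n$ for every bias, its asymptotic length for $b=(\frac12-o(1))n$, and its exact length near the threshold. Finally, for every fixed $m\ge2$, we show that the $(m:b)$ connectivity and Hamiltonicity games have threshold bias $(\lfloor m/2\rfloor+o(1))\frac{n}{\ln n}$.
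\end{abstract}

\end{frontmatter}

\section{Introduction}

In the $(m:b)$ Maker-Breaker game on a graph $G$, each round consists of Maker claiming $m$ edges of $G$ and Breaker claiming $b$ further edges. Maker wants her edges to contain a prescribed structure, and Breaker tries to prevent this; see the monographs \cite{BeckBook,HKSSBook}. Since the work of Chv\'atal and Erd\H{o}s \cite{CE1978}, the central question about such a game has been to find its {\em threshold bias}, the value of $b$ at which the winner changes.

For cycles, much is known. Bednarska and Pikhurko \cite{BP2005} solved the $(1:b)$ game in which Maker wants any cycle. She wins if and only if $b\le a(G)-2$, where the {\em arboricity} $a(G)$ is the least number of forests covering $E(G)$. On $K_n$ this means $b\le\lceil \frac n2\rceil-2$. Krivelevich \cite{K2019} showed that for $b\le(\frac12-\varepsilon)n$ she can build a cycle of length at least $c(\varepsilon)n$, for some $c(\varepsilon)>0$. For spanning trees and Hamilton cycles the threshold bias is $(1+o(1))\frac n{\ln n}$, by theorems of Gebauer and Szab\'o \cite{GS2009} and of Krivelevich \cite{K2011}.

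Espig, Frieze, Krivelevich and Pegden \cite{EFKP2015} introduced a variant in which Maker, now called {\em Walker}, stands on a vertex. A {\em step} takes her along an incident edge that does not belong to Breaker, and she claims this edge unless she already owns it. In the $(m:b)$ game she makes $m$ steps per round, while Breaker is unrestricted. This is a serious handicap. If $m=1$, Breaker can keep her away from any $b$ unvisited vertices, and he can stop her progress as soon as all vertices she has visited have at most $b$ free edges.

Clemens and Tran \cite{CT2016} studied the length of the longest cycle that Walker can guarantee in the $(1:b)$ game on $K_n$, a question raised in \cite{EFKP2015}. We denote this length by $\ell(n,b)$, with $\ell(n,b)=0$ if she cannot force any cycle. They showed that she reaches length $n-2$ for $b=1$ and large $n$, and length $n-O(b)$ for $b\le \frac{n}{\ln^2n}$. They then asked for the largest bias against which she can create a cycle at all \cite[Problem 6.1]{CT2016}. Their results and \cite{BP2005} place it between $\frac n{\ln^2n}$ and $\lceil\frac n2\rceil-2$.

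Our main result answers this question exactly, and on every board. In the cycle game, having to walk costs nothing.

\begin{theorem}\label{thm:all}
Let $G$ be any graph and let $b\ge1$. In the $(1:b)$ Walker-Breaker game on $G$, Walker can create a cycle if and only if $b\le a(G)-2$. In this case she can create, within $v(G)$ rounds, a cycle of length at least $a(G)-b+1$.
\end{theorem}

So the bias asked for in \cite{CT2016} is $\lceil\frac n2\rceil-2$. Since Maker can imitate Walker, the theorem also extends the result of \cite{K2019} to all graphs, and on $K_n$ it gives $c(\varepsilon)=\varepsilon$. For Walker this constant is asymptotically optimal as $\varepsilon\to0$.

\begin{theorem}\label{thm:critical}
There is a constant $C$ such that the following holds. Let $1\le b\le\lceil\frac n2\rceil-2$ and $s=\frac n2-b$. Then
\[
\lfloor s\rfloor+2\ \le\ \ell(n,b)\ \le\ \lfloor s\rfloor+2+C\,\frac{s^2}{n}\ln\frac ns .
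\]
\end{theorem}

In particular, $\ell(n,b)=(1+o(1))s$ if $s\to\infty$ and $s=o(n)$. Moreover, there is $c>0$ such that $\ell(n,b)=\lfloor\frac n2\rfloor-b+2$ whenever $\frac32\le s\le c\sqrt{n/\ln n}$. At the other end of the range, the restriction $b\le\frac n{\ln^2n}$ from \cite{CT2016} can be removed.

\begin{theorem}\label{thm:long}
There is a constant $C$ such that $\ell(n,b)\ge n-Cb$ for all $n$ and $b$.
\end{theorem}

As Breaker can keep $b$ vertices unvisited, the last two theorems give
\[
\ell(n,b)=\Theta(n-2b)\quad\text{and}\quad n-\ell(n,b)=\Theta(b)\qquad\text{for all }1\le b\le\lceil\tfrac n2\rceil-2 .
\]

Spanning structures become possible when $m\ge2$. Responding to two further questions from \cite{CT2016}, Forcan and Mikala\v{c}ki \cite{FM2022} proved that the threshold bias of the $(2:b)$ connectivity game lies between $(\frac14-o(1))\frac n{\ln n}$ and $(1+o(1))\frac n{\ln n}$, and that the Hamiltonicity threshold has the same order. They asked what happens for $m>2$. We determine both thresholds asymptotically for every $m$.

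\begin{theorem}\label{thm:ham}
Let $m\ge2$ and $0<\varepsilon<1$ be fixed, let $n$ be large, and consider the $(m:b)$ Walker-Breaker game on $K_n$. If $b\le(1-\varepsilon)\lfloor\frac m2\rfloor\frac n{\ln n}$, then Walker can create a Hamilton cycle. If $b\ge(1+\varepsilon)\lfloor\frac m2\rfloor\frac n{\ln n}$, then Breaker can isolate a vertex.
\end{theorem}

For comparison, the $(m:b)$ Maker-Breaker connectivity game has threshold bias $(m+o(1))\frac n{\ln n}$ \cite{HMS2012}. Here, then, the walk does have a price.

Section~\ref{sec:prelim} contains the tools we need. In Section~\ref{sec:walk} we prove a general winning criterion for Walker, and in Section~\ref{sec:main} we prove the four theorems. Section~\ref{sec:calls} supplies the proof of one lemma, and Section~\ref{sec:remarks} discusses what remains open.

\subsection{Notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N_G(A)$ for the set of vertices outside $A$ with a neighbour in $A$. Walker's graph is $W$. An edge is {\em free} if neither player has claimed it, and its endpoints are then {\em free neighbours}.

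Walker chooses her start vertex and moves first. The game ends when no edge is free. We allow Breaker to claim fewer than $b$ edges in a round. This changes nothing, since he may claim arbitrary extra edges and pretend that they are still free.

\section{Preliminaries}\label{sec:prelim}

We use the following formula for the arboricity.

\begin{theorem}[Nash-Williams \cite{NW1964}]\label{NW}
If $G$ has an edge, then $a(G)=\max\big\lceil \frac{e(H)}{v(H)-1}\big\rceil$, where $H$ runs over the subgraphs of $G$ with at least two vertices.
\end{theorem}

Breaker's side of Theorem~\ref{thm:all} is known. We recall the short argument.

\begin{lemma}[Bednarska and Pikhurko \cite{BP2005}]\label{BP}
If $a(G)\le b+1$, then Breaker can keep Maker's graph acyclic in the $(1:b)$ game on $G$.
\end{lemma}

\begin{proof}
Let $M$ be Maker's graph. Breaker maintains a partition of the free edges into sets $F_1,\dots,F_{b+1}$ such that every $M\cup F_i$ is a forest. Suppose Maker claims $e\in F_j$. Then $M+e$ is a forest. For each $i\neq j$, the graph $(M+e)\cup F_i$ has at most one cycle, and such a cycle contains an edge of $F_i$. Breaker claims one such edge for each $i\ne j$.
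\end{proof}

The remaining tools are needed only for Theorems~\ref{thm:long} and~\ref{thm:ham}. There we follow the approach of Krivelevich \cite{K2011}: build an expander from random edges, and then improve it edge by edge. The games are finite and have perfect information. Hence it suffices to give a randomized strategy that wins with positive probability against each fixed strategy of Breaker.

A graph $G$ is an {\em $R$-expander} if $|N_G(A)|\ge2|A|$ for all $A\subseteq V(G)$ with $|A|\le R$. A non-edge of a non-Hamiltonian graph $G$ is {\em useful} if adding it reduces the number of components, increases the length of a longest path, or creates a Hamilton cycle. After at most $2v(G)$ successive additions of useful pairs, $G$ is Hamiltonian.

\begin{lemma}\label{useful}
Let $\rho n\ge1$ and let $G\subseteq K_n$ be a non-Hamiltonian $\lfloor\rho n\rfloor$-expander. If at most $\rho^2n^2/6$ edges of $K_n$ are claimed, then at least $\rho^2n/3$ vertices each lie in at least $\rho^2n/3$ free useful pairs.
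\end{lemma}

\begin{proof}
Put $R=\lfloor\rho n\rfloor$. By P\'osa's lemma \cite[Lemma 1]{K2011}, a connected non-Hamiltonian $R$-expander has at least $(R+1)^2/2$ useful pairs. The same holds for a disconnected one, since each component has more than $R$ vertices. So at least $\rho^2n^2/3$ useful pairs are free. If $x$ vertices lie in at least $\rho^2n/3$ of them, then $xn+\rho^2n^2/3\ge2\rho^2n^2/3$.
\end{proof}

\begin{lemma}\label{targets}
Let $0<\gamma\le1$ and $\rho=10^{-5}\gamma^4$. Consider a random process in which each vertex of $K_n$ receives at most $8$ distinct vertices as {\em targets}. Suppose that targets are chosen one at a time, and that each choice, given the past, is uniform on a set of size at least $\gamma n$. Then with positive probability the following holds:
\begin{itemize}
\item[$(\ast)$] there are no sets $A\subseteq Z$ with $1\le|A|\le\rho n$ and $|Z|\le3|A|$ such that every vertex of $A$ has at least $4$ targets in $Z$.
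\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider $|A|=i$ and $|Z|=3i$. We take a union bound over $A$, over $Z$, and over four of the at most eight choices of each vertex in $A$. The probability that $(\ast)$ fails is at most
\[
\sum_{1\le i\le\rho n}\binom ni\binom n{2i}70^i\Big(\frac{3i}{\gamma n}\Big)^{4i}
\le\sum_{1\le i\le\rho n}\Big(\frac{3\cdot10^4\, i}{\gamma^4n}\Big)^i\le\sum_{i\ge1}0.3^i<1 .
\]
\end{proof}

Our last tool tells Walker which vertices to attend to first. It is a version of the danger argument of Gebauer and Szab\'o \cite{GS2009}, and we prove it in Section~\ref{sec:calls}.

\begin{lemma}\label{calls}
Let $1\le q\le n$ be integers and let $D$ be an initially empty graph on $n$ vertices. In each of $4n$ turns, an adversary adds at most $q$ new edges to $D$, and then one vertex is {\em called}. Among the vertices called fewer than $4$ times, it is chosen to maximize
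\[
\dang(v)=d_D(v)-2q\cdot(\text{number of earlier calls of }v).
\]
Then $d_D(v)\le q\big(\ln n+\ln\frac nq+9\big)$ whenever $v$ is called.
\end{lemma}

\section{Walking through a dense graph}\label{sec:walk}

Maker's side of the theorem in \cite{BP2005} rests on the existence of a subgraph with more edges than Breaker can dispose of. Walker has the additional problem that this dense part may move out of her reach. The key observation below is that a {\em minimal} dense set can only arise at her current position.

\begin{proposition}\label{criterion}
Let $S\subseteq\{3,4,\dots\}$, and put $c_j=b+|\{2,\dots,j+1\}\setminus S|$ for $j\ge1$. Let $G$ be a graph on $n$ vertices with
\[
e(G)>c_1+\dots+c_{n-1}.
\]
Then, in the $(1:b)$ game on $G$, Walker can create within $n$ rounds a cycle whose length lies in $S$.
\end{proposition}

\begin{proof}
Until her last step, Walker builds a path. Suppose that after $k\ge0$ rounds this path is $v_0v_1\dots v_k$. For a set $U$ of unvisited vertices, let $f_k(U)$ be the number of edges that are free at this moment and have one endpoint in $U$ and the other in $U\cup\{v_0,\dots,v_k\}$. Call $U$ {\em $k$-heavy} if
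\[
f_k(U)>c_{k+1}+\dots+c_{k+|U|}.
\]
The empty set is not $k$-heavy. Walker maintains the following property until she can win in one step.
\begin{itemize}
\item[$(P_k)$] There is an inclusion-minimal $k$-heavy set $U_k$ that contains a free neighbour of $v_k$.
\end{itemize}

To start, let $X$ be a minimal non-empty vertex set with $e(G[X])>c_1+\dots+c_{|X|-1}$. It exists by assumption, and $|X|\ge2$. Walker starts at any $v_0\in X$. By the minimality of $X$, the set $U_0=X\setminus\{v_0\}$ is a minimal $0$-heavy set. If $v_0$ had no neighbour in $U_0$, then $U_0$ would span as many edges as $X$, again contradicting minimality. So $(P_0)$ holds.

Now assume $(P_k)$. Walker steps to a free neighbour $v_{k+1}\in U_k$ of $v_k$, and Breaker replies. If some edge $v_{k+1}v_i$ with $k+2-i\in S$ is now free, Walker claims it and has a cycle of length $k+2-i$. Suppose there is no such edge, and let $U'=U_k\setminus\{v_{k+1}\}$.

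An edge counted by $f_k(U_k)$ but not by $f_{k+1}(U')$ is either one of Breaker's new edges, or an edge $v_{k+1}v_i$ with $k+2-i\in\{2,\dots,k+2\}\setminus S$. Walker's own new edge is of the second kind, with $i=k$. There are thus at most $c_{k+1}$ such edges, and
\[
f_{k+1}(U')\ge f_k(U_k)-c_{k+1}>c_{k+2}+\dots+c_{k+1+|U'|}.
\]
So $U'$ is $(k+1)$-heavy. Let $U_{k+1}$ be a minimal $(k+1)$-heavy subset of $U'$, and let $r=|U_{k+1}|$. Being a proper subset of $U_k$, it is not $k$-heavy. As the sequence $(c_j)$ is non-decreasing,
\[
f_k(U_{k+1})\le c_{k+1}+\dots+c_{k+r}\le c_{k+2}+\dots+c_{k+1+r}<f_{k+1}(U_{k+1}).
\]
The only edges counted by $f_{k+1}(U_{k+1})$ but not by $f_k(U_{k+1})$ are free edges between $v_{k+1}$ and $U_{k+1}$. Hence there is such an edge, and $(P_{k+1})$ holds.

The sets $U_0\supsetneq U_1\supsetneq\cdots$ are non-empty and $|U_0|\le n-1$. So Walker wins by round $n$.
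\end{proof}

\section{Main proofs}\label{sec:main}

\subsection{The game on an arbitrary graph}

We prove {\bf Theorem \ref{thm:all}}. Put $a=a(G)$. If $b\ge a-1$, Breaker wins by Lemma~\ref{BP}. If $b\le a-2$, then Theorem~\ref{NW} gives a subgraph $H$ with $e(H)>(a-1)(v(H)-1)$. Let $S$ consist of all integers that are at least $a-b+1$. Then $c_j=b+\min\{j,a-b-1\}\le a-1$, so Proposition~\ref{criterion} applies to $H$. \hfill$\Box$

\subsection{The game near the threshold}

We prove {\bf Theorem \ref{thm:critical}}, beginning with {\bf Walker's part}. For odd $n$ we have $a(K_n)=\frac{n+1}2$, and Theorem~\ref{thm:all} gives the bound. For even $n$ we have $s\ge2$, and we let $S$ consist of all integers that are at least $s+2$. Then $c_j=b+\min\{j,s\}\le\frac n2$, with strict inequality for $j=1$. So Proposition~\ref{criterion} applies to $K_n$.

We turn to {\bf Breaker's part}. His plan is to ignore edges that would only close a short cycle. At the same time he keeps the number of free edges at each visited vertex at most $b$, so that Walker is trapped as soon as she uses one of the ignored edges.

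By increasing $C$, we may assume that $s\le\eta n$ for a sufficiently small absolute constant $\eta>0$. As $s\ge\frac32$, this also makes $n$ large. Put
\[
x=4000\,\frac{s^2}n\ln\frac ns,\qquad \lambda=\Big\lceil s+\frac14+x\Big\rceil .
\]
Then $x\le s/6$ and hence $\lambda\le2s$. We show that Breaker can prevent all cycles longer than $\lambda+1$. This suffices: if $x\le\frac14$ then $\lambda+1=\lfloor s\rfloor+2$, and otherwise $\lambda+1\le\lfloor s\rfloor+2+4x$.

Let $v_0,v_1,\dots$ be the vertices in the order in which Walker first visits them, and let $U_k=V(K_n)\setminus\{v_0,\dots,v_k\}$. For $k\ge 1$, {\em answer $k$} is Breaker's move directly after Walker first reaches $v_k$. Define
\[
k_0=\lceil24(s+\sqrt n)\rceil,\qquad \Delta_j=\lfloor k_j/100\rfloor,\qquad k_{j+1}=k_j+\Delta_j ,
\]
and let $J$ be the first index with $n-1-k_J\le b-\lambda$. Then $1\le J\le201\ln\frac ns$ and $k_J\le0.51n$. For $j<J$, {\em Phase $j$} consists of the indices $k_j\le k<k_{j+1}$. Phase $J$ consists of the indices $k_J\le k\le n-1$.

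Put $p_k=0$ for $k<k_0$, and $p_k=\min\{k-k_j,\lambda\}$ for $k$ in Phase $j$. From the start of answer $k$ until the next answer, we call $v_{k-p_k},\dots,v_{k-1}$ {\em recent} and all earlier vertices {\em old}. Old vertices stay old. Using $50s\sqrt n\le\frac n4+2500s^2$, we get
\begin{equation}\label{saving}
\sum_{k=1}^{n-1}p_k\ge\lambda n-\lambda k_0-(J+1)\lambda^2
\ge\lambda n-50s(s+\sqrt n)-4(J+1)s^2\ge\lambda n-\frac n4-xn\ge sn .
\end{equation}

We first describe Breaker's strategy, and then check that he can follow it.

\medskip
{\bf Stage I.} This stage ends with answer $k_0-1$. If Walker repeats an edge, Breaker does nothing. In answer $k$ he first claims all free edges between $v_k$ and the other visited vertices. He uses the rest of his $b$ edges as follows. He goes through the unvisited vertices in a fixed cyclic order, continuing where he last stopped. At a vertex $u$ he claims $uv_i$, where $i$ is the least index for which $v_i$ has more than $b$ free edges. If no visited vertex has that many, he takes $i=k$.

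{\bf Stage II.} This stage lasts as long as every step of Walker leads to a new vertex. The {\em debt} $t(u)$ of a vertex $u$ is the number of edges between $u$ and old vertices that do not belong to Breaker.

At the start of answer $k_j$, Breaker splits $U_{k_j}$ into sets $A_j$ and $H_j$. For $j<J$, the set $A_j$ consists of $b-\lambda$ vertices of smallest debt. For $j=J$ he takes $A_J=U_{k_J}$ and $H_J=\emptyset$. Let $k$ be in Phase $j$, and let $t_k$ be the debt of $v_k$ at the start of answer $k$. This answer has three parts.
\begin{itemize}
\item[{\bf IIa.}] Breaker claims all free edges between $v_k$ and old vertices.
\item[{\bf IIb.}] He claims all edges between $v_k$ and $H_j$.
\item[{\bf IIc.}] He repeats the following $b-t_k-|H_j|$ times, stopping early if all debts in $U_k$ are zero. He picks a vertex of largest debt in $U_k$ and claims an edge between it and an old vertex.
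\end{itemize}

{\bf Stage III.} From the first step of Walker that does not lead to a new vertex in Stage II, Breaker always claims all free edges at her current position.

\medskip
We now verify the strategy stage by stage.

\begin{claim}\label{stageI}
Breaker can follow Stage I. At its end, $W$ is a tree, every visited vertex has at most $b$ free edges, and the numbers of Breaker's edges at any two unvisited vertices differ by at most one.
\end{claim}

\begin{proof}
The index $i$ used by Breaker never decreases. So he claims the edges between $v_i$ and the unvisited vertices consecutively, in cyclic order, and the next such edge is free as long as $v_i$ has any free edge. This is the case if $v_i$ has more than $b$ free edges. It is also the case for $i=k$ during answer $k$, since $|U_k|>b$. Thus Breaker can follow Stage I. No free edge joins two visited vertices after an answer, so $W$ is a tree. The last assertion follows from the cyclic order.

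Each answer contains at least $b-k_0\ge n/3$ cyclic claims. Before $v_k$ is reached, Breaker therefore owns at least $\lfloor\frac{k-1}3\rfloor$ of its edges. So answer $k$ spends at most $2k/3$ edges on visited vertices and makes at least $b-2k/3$ cyclic claims.

Let $Q_k$ be the sum of $\max\{0,d-b\}$ over the free degrees $d$ of $v_0,\dots,v_k$ after answer $k$, and let $Q_0\le n$ be the initial value. Each cyclic claim reduces this sum by one while it is positive. Hence
\[
Q_k\le\max\Big\{0,\ Q_{k-1}+(n-1-k-b)-\Big(b-\frac{2k}3\Big)\Big\}\le\max\Big\{0,\ Q_{k-1}+2s-\frac k3\Big\}.
\]
It follows that $Q_k\le n+12s^2$ for all $k$. For each of the at least $k_0/3$ indices with $k_0/2\le k<k_0$ we have $2s-k/3\le-k_0/12$. Since $k_0^2/36\ge n+12s^2$, we obtain $Q_{k_0-1}=0$.
\end{proof}

For Stage II we must show that $t_k+|H_j|\le b$. We use induction on $k$, so in the next three claims all earlier answers are assumed to have been possible. We record two facts. First, at the start of answer $k$ all edges inside $U_{k-1}$ are free. Second, by IIb, every new vertex that Walker reaches directly after an answer of Phase $j$ lies in $A_j$. Breaker owns no edge between a recent vertex of Phase $j$ and a vertex of $A_j\cap U_{k-1}$. So when a vertex of Phase $j$ becomes old, the debts in $A_j\cap U_{k-1}$ rise by one, while those in $H_j$ do not change.

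\begin{claim}\label{average}
At the start of answer $k\ge k_0$, the average debt in $U_{k-1}$ is at most $b+\lambda-\frac{n-k-1}2$. In Phase $J$ it is also at most $b$.
\end{claim}

\begin{proof}
Let $E_k$ be the number of edges meeting $U_{k-1}$ that do not belong to Breaker at the start of answer $k$. We show that
\begin{equation}\label{budget}
E_k\le\sum_{i=k}^{n-1}(b+p_i).
\end{equation}
For $k=1$ this follows from \eqref{saving}, since $E_1=\binom n2=(b+s)(n-1)$. In Stage I we have $E_{k+1}\le E_k-b$ and $p_k=0$, so \eqref{budget} is preserved.

Consider answer $k$ in Stage II. The $t_k+p_k$ counted edges between $v_k$ and earlier vertices leave the count, as do the edges claimed in IIb and IIc. If IIc does not stop early, this gives $E_{k+1}\le E_k-b-p_k$. If it stops early, then with $r=|U_k|=n-1-k$ we have
\[
E_{k+1}\le\binom r2+(\lambda+1)r=r\Big(\frac{n-k}2+\lambda\Big)\le rb .
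\]
This proves \eqref{budget}.

Now let $N=|U_{k-1}|=n-k$. The total debt in $U_{k-1}$ is at most $E_k-\binom N2\le N(b+\lambda)-\binom N2$, which gives the first bound. In Phase $J$ the total debt equals $E_k-\binom N2-Np_k$. Since $p_{k+i}\le p_k+i$, this is at most $Nb$.
\end{proof}

The {\em spread} at the start of answer $k$ is the largest difference between two debts in $U_{k-1}$.

\begin{claim}\label{spread}
Let $j<J$ and $k_j\le k\le k_{j+1}$. At the start of answer $k$ the spread is at most $\Delta_j+1$.
\end{claim}

\begin{proof}
For $k=k_j$ this follows from Claim~\ref{stageI} if $j=0$, and from the claim for $j-1$ otherwise. Now follow the difference $t(u)-t(u')$ for two vertices $u,u'\in U_{k_j}$. The debt of $u'$ is reduced only when it is maximal, and after such a reduction the difference is at most one. Otherwise the difference can grow only if $u\in A_j$ and $u'\in H_j$, when a vertex becomes old. In this case it starts at a value of at most zero, and at most $\Delta_j$ vertices become old.
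\end{proof}

\begin{claim}\label{feasible}
For every $k$ in Phase $j$ we have $t_k+|H_j|\le b$.
\end{claim}

\begin{proof}
Let $j<J$. Then $|H_j|=n-1-k_j-b+\lambda$ and $k+1\le k_j+\Delta_j$. Claims~\ref{average} and~\ref{spread} give
\[
t_k+|H_j|\le\frac n2+2\lambda-\frac{k_j}2+\frac{3\Delta_j}2\le b+5s-0.48k_j\le b .
\]

Let $j=J$. In this phase all debts rise together. So the spread never exceeds $\Delta_{J-1}+1\le n/150$, and once it is at most one it stays so. For $k\le0.6n$, Claim~\ref{average} gives
\[
t_k\le b+\lambda-\frac{0.4n-1}2+\frac n{150}\le b-\frac n8 .
\]
Consider the sum of $t(u)-\min_{u'}t(u')$, where $u$ and $u'$ run over the unvisited vertices. At the start of Phase $J$ it is at most $n^2/150$. As long as two of these debts differ by more than one, the sum never increases, and each claim in IIc reduces it by one. The answers with $k_J\le k\le0.6n$ provide at least $0.08n\cdot\frac n8>\frac{n^2}{150}$ such claims. Hence the spread is at most one for all $k>0.6n$. Then $t_k$ is at most the average debt rounded up, which is at most $b$ by Claim~\ref{average}.
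\end{proof}

So Breaker can follow Stage II. After answer $k\ge k_0$, the vertex $v_k$ has at most $\lambda$ free edges to recent vertices, at most $b-\lambda$ free edges to $A_j$, and no others. Together with Claim~\ref{stageI}, this shows that every visited vertex has at most $b$ free edges when Stage III begins. Thus Breaker can follow Stage III, and Walker never claims another edge.

Her final graph is a tree with at most one extra edge. This edge joins some $v_k$ to a vertex $v_i$ that was recent at answer $k$. As $v_iv_{i+1}\dots v_k$ is a path in her tree, the only possible cycle has length $k-i+1\le\lambda+1$. \hfill$\Box$

\subsection{Almost spanning cycles}

We prove {\bf Theorem \ref{thm:long}}. Let $\rho$ be given by Lemma~\ref{targets} for $\gamma=\frac12$, and let $\theta=\rho^2/10$. We may assume that $b\le\eta n$, where $\eta>0$ is a constant that is sufficiently small in terms of $\theta$.

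Walker will play at most $24n$ rounds, so at most $48bn$ edges are ever claimed. Call a vertex {\em crowded} if at least $\theta n$ of its edges are claimed. There are never more than $100b/\theta$ crowded vertices. Walker plays in short sequences of rounds. At the start of each sequence, her position will have at least $(1-2\theta)n$ free edges.

\medskip
{\bf Stage I.} Let $Y$ be the set of vertices that are not crowded and have no targets. As long as $|Y|\ge8b$, Walker plays the following $18$ rounds. She steps to a free neighbour $x$ with fewer than $|Y|/2$ claimed edges to $Y$, and then along a free edge to some $y\in Y$. Eight times, she then steps to a uniformly random free neighbour of $y$, which becomes a target of $y$, and returns to $y$.

At most $2\theta n$ vertices have $|Y|/2$ or more claimed edges to $Y$, so $x$ exists. After Breaker's reply, $x$ still has at least $|Y|/2-2-b\ge1$ free edges to $Y$. The vertex $y$ keeps at least $(1-2\theta)n$ free edges throughout the sequence. So Walker can follow this stage, and it lasts at most $18n$ rounds.

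At its end, at most $\mu=\lceil8b+100b/\theta\rceil\le\rho n$ vertices have no targets. By Lemma~\ref{targets} we may assume $(\ast)$. Starting with the set $Z$ of vertices without targets, repeatedly add to $Z$ a vertex with at least $4$ targets in $Z$. If $\mu$ vertices were added, they would form a set $A$ violating $(\ast)$. So the process stops with $|Z|<2\mu$.

Let $G=W-Z$. Every vertex of $G$ has at least $4$ targets in $G$, and is adjacent to them. Applying $(\ast)$ to the sets $A\subseteq A\cup N_G(A)$ shows that $G$ is a $\lfloor\rho n\rfloor$-expander.

\medskip
{\bf Stage II.} As long as $G$ is not Hamiltonian, Walker plays three rounds. She steps to a free neighbour $x$ that is not crowded and lies in at least $\rho^2n/3$ free pairs that are useful for $G$. She claims one of these pairs, adds it to $G$, and returns to $x$.

The vertex $x$ exists by Lemma~\ref{useful}, because $\rho^2n/3>2\theta n+100b/\theta$. Breaker cannot claim all its useful pairs in one move. After at most $6n$ rounds, $G$ has a Hamilton cycle, and its length is at least $n-2\mu=n-O(b)$. \hfill$\Box$

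\subsection{The doubly biased game}

We prove {\bf Theorem \ref{thm:ham}}. Put $\kappa=\lfloor m/2\rfloor$.

{\bf Breaker's part} adapts the clique strategy of Chv\'atal and Erd\H{o}s \cite{CE1978}; the case $m=2$ is in \cite{FM2022}. Let $h=\lfloor n/\ln^2n\rfloor$. Breaker maintains a set $X$ of at most $h$ unvisited vertices. After each of his moves, he owns all edges inside $X$ and all edges between $X$ and Walker's position. So Walker's first step in a round cannot enter $X$, and no two consecutive steps can both end in $X$. She therefore visits at most $\kappa$ vertices of $X$ per round, and these are removed from $X$.

At first, Breaker adds $\min\{m+1,h-|X|\}$ unvisited vertices to $X$ in each move. This costs at most $(m+2)h\le b$ edges, and within $h$ rounds he reaches $|X|=h$. In his $i$-th move after that, for $1\le i\le(h-1)/\kappa$, he shrinks $X$ to exactly $h-i\kappa$ vertices and claims the edges between $X$ and Walker's position. He then claims $\lfloor(b-h)/|X|\rfloor$ free edges at each vertex of $X$. If this never exhausts the edges at a vertex of $X$, then a vertex that stays in $X$ to the end receives at least
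\[
\sum_{1\le i\le(h-1)/\kappa}\Big(\frac{b-h}{h-i\kappa}-1\Big)\ge\frac{(b-h)(\ln h-O(1))}\kappa-h\ge(1+\varepsilon-o(1))n
\]
edges, which is impossible. So Breaker claims all edges at some unvisited vertex.

\medskip
For {\bf Walker's part}, the difficulty is that two endangered vertices may have no common free neighbour. She therefore treats these vertices in batches, and reorders each batch. Put
\[
\delta=\frac\varepsilon3,\qquad T=\Big\lceil\frac2\delta\Big\rceil,\qquad\gamma=\frac1{T^2},\qquad K=\Big\lceil\frac{4\kappa T}\varepsilon\Big\rceil,\qquad q=\Big\lceil\Big(1-\frac\varepsilon2\Big)\frac n{\ln n}\Big\rceil .
\]

Walker will play $O(n)$ rounds, so $O(n^2/\ln n)$ edges are claimed in total. We now call a vertex {\em crowded} if at least $n/\sqrt{\ln n}$ of its edges are claimed. Only $o(n)$ vertices are ever crowded. An {\em idle step} is a step to a free neighbour that is not crowded. To {\em serve} a vertex $y$ from her position $v$, Walker chooses uniformly at random a common free neighbour $x$ of $v$ and $y$ that is not crowded. She walks from $v$ via $x$ to $y$ within one round, and $x$ becomes a target of $y$. We allow $v=y$.

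\medskip
{\bf Stage I.} This stage is divided into {\em epochs}. At the start of each epoch, Walker runs the next $K$ turns of the process in Lemma~\ref{calls}, or all remaining turns if there are fewer. In these turns she lets the adversary add Breaker's edges from the previous epoch, at most $q$ at a time.

Two calls are {\em compatible} if their vertices have at least $2\gamma n$ common free neighbours at the start of the epoch. A {\em chain} is a sequence of calls in which consecutive calls are compatible. Walker partitions the calls of the epoch into as few chains as possible. She serves each chain in order, $\kappa$ calls per round, filling up each round with idle steps. After each chain she plays one further round of idle steps. The stage ends when all $4n$ calls have been served.

\begin{claim}\label{epochs}
Walker can follow Stage I, and each target is chosen from at least $\gamma n$ vertices. Each epoch lasts at most $K/\kappa+2T$ rounds, during which Breaker claims at most $Kq$ edges.
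\end{claim}

\begin{proof}
By the choice of $K$ we have $(K/\kappa+2T)b\le Kq$. Assume that the claim holds for all earlier epochs, and consider the first $K/\kappa+2T$ rounds of the current one. Let $y$ be a vertex called for this epoch. When $y$ was called, $D$ contained all of Breaker's edges except possibly those of the previous and the current epoch. By Lemma~\ref{calls}, he owns at most
\[
q\Big(\ln n+\ln\frac nq+9\Big)+2Kq=\Big(1-\frac\varepsilon2+o(1)\Big)n
\]
edges at $y$. Walker enters a crowded vertex only to serve it, which happens at most four times, so $d_W(y)=o(n)$. Hence $y$ has at least $\delta n$ free edges throughout these rounds.

Among any $T$ calls, two are compatible. Otherwise the union of their free neighbourhoods would have size at least $T\delta n-\binom T2\cdot2\gamma n>n$. The last calls of two different chains are not compatible, since the chains could otherwise be joined. So there are fewer than $T$ chains. A chain with $r$ calls takes at most $r/\kappa+2$ rounds, which bounds the length of the epoch.

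It remains to check the single steps. Walker's position always has at least $\delta n$ free edges, so idle steps are possible. When she is to serve $y$, there are two cases. Either her position belongs to a compatible call, or it was not crowded at most one round earlier and so has $(1-o(1))n$ free edges. Only $o(n)$ edges are claimed during an epoch, and only $o(n)$ vertices are crowded. In both cases she has at least $\gamma n$ choices for $x$.
\end{proof}

Thus Stage I lasts $O(n)$ rounds, and every vertex receives four distinct targets. Let $\rho$ be given by Lemma~\ref{targets}. With positive probability $(\ast)$ holds, and then Walker's graph $G$ at the end of Stage I is a spanning $\lfloor\rho n\rfloor$-expander.

\medskip
{\bf Stage II.} As long as $G$ is not Hamiltonian, Walker plays two rounds. In the first, she makes $m-2$ idle steps. She then steps to a free neighbour $x$ that is not crowded and lies in at least $\rho^2n/3$ free useful pairs, claims one of these pairs, and adds it to $G$. In the second round, she returns to $x$ and makes $m-1$ idle steps.

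Before she steps to $x$, her position has $(1-o(1))n$ free edges, so $x$ exists by Lemma~\ref{useful}. After at most $4n$ rounds, $G$ contains a Hamilton cycle of $K_n$. \hfill$\Box$

\section{Proof of Lemma \ref{calls}}\label{sec:calls}

We follow the averaging argument of \cite{GS2009}. Fix a turn $g$, let $y_1,\dots,y_g$ be the vertices called up to that turn, and put $I_t=\{y_t,\dots,y_g\}$. Let $\alpha_t$ be the average of $\dang$ over $I_t$ just before the $t$-th call. Then $\alpha_1\le q$, and $d_D(y_g)\le\alpha_g+6q$ at the $g$-th call.

Let $t<g$. If $y_t\in I_{t+1}$, then $I_t=I_{t+1}$. The call of $y_t$ lowers the total danger of this set by $2q$, and the adversary raises it by at most $2q$. So $\alpha_{t+1}\le\alpha_t$.

Otherwise, let $i=|I_{t+1}|=|I_t|-1$, and let $e_i$ be the number of edges added inside $I_{t+1}$ in turn $t+1$. Every vertex of $I_t$ was eligible in turn $t$, so $y_t$ had the largest danger in $I_t$. Removing it does not raise the average, and therefore
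\[
\alpha_{t+1}\le\alpha_t+\frac{q+e_i}i .
\]

Each value $i<n$ occurs at most once; put $e_i=0$ if it does not occur. Clearly $e_i\le q$. Since the sets $I_t$ are nested, we also have $e_1+\dots+e_i\le\binom i2$ for all $i$. Summation by parts gives $\sum_{i\le q}e_i/i\le\sum_{i\le q}(i-1)/i\le q$. Hence
\[
\alpha_g\le q+\sum_{i<n}\frac qi+\sum_{i\le q}\frac{e_i}i+\sum_{q<i<n}\frac qi\le q\Big(\ln n+\ln\frac nq+3\Big),
\]
and the lemma follows. \hfill$\Box$

\section{Concluding remarks}\label{sec:remarks}

{\bf Linear biases.} For $b=cn$ with fixed $0<c<\frac12$, our results determine $\ell(n,b)$ only up to a constant factor.

\begin{problem}
Does $\ell(n,\lfloor cn\rfloor)/n$ converge, and if so, to which function of $c$?
\end{problem}

{\bf Long cycles for Maker.} The upper bound in Theorem~\ref{thm:critical} depends on trapping Walker, so it says nothing about Maker.

\begin{problem}
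Can Maker create a cycle of length $\omega(s)$ in the $(1:\frac n2-s)$ game on $K_n$ when $s\to\infty$ and $s=o(n)$?
\end{problem}

{\bf Prescribed lengths.} On $K_n$, the hypothesis of Proposition~\ref{criterion} reads $\sum_{k\in S,\,k\le n}(n-k+1)>b(n-1)$. For example, for fixed $r$ Walker can create a cycle with length in any given residue class modulo $r$ against bias $(\frac1{2r}-o(1))n$. We do not know the optimal constant for $r\ge2$.

\medskip
{\bf Cliques and trails.} Two questions from \cite{CT2016} are not settled here: how large a clique Walker can build, and how many edges she can claim if she may not repeat edges.

\end{document}
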